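# The Rate-Distortion Limits of Dithered Quantization with K Descriptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider symmetric $K$-description coding of a memoryless Gaussian source, with distortion constraints at any number of receiver levels. We find the best rate of codes built from dithered quantizers with Gaussian noise. The oversampling map may be nonlinear, and the index assignment, binning and estimators are arbitrary. Without noise shaping, the layered scheme of Puri, Pradhan and Ramchandran is exactly optimal among such codes, for every $K$ and all distortions. With noise shaping it is not. We determine the optimal rate when successive distortions are well separated, and at high resolution it obeys
$$d_K^{1/K}\prod_{k=1}^{K-1}\Big(\frac{d_k}{c_k}\Big)^{\frac1{k(k+1)}}\cong e^{-2R},\qquad c_k=\Big(1-\frac kK\Big)\Big(\frac k{k+1}\Big)^k .$$
In the optimal code, the shaped noise of each layer carries the refinement for the next layer. The converse rests on a concavity property of entropy power. It applies to dithered codes, and the unrestricted problem remains open.

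## I. Introduction and Motivation

A symmetric multiple-description (MD) code produces $K$ descriptions of equal rate, any $k$ of which must reproduce the source with distortion $d_k$. For a Gaussian source and $K=2$ the best rate is known [2], [3]. Østergaard and Zamir [1] attained it by oversampling, dithered quantization and noise shaping. They also outlined a version with $K$ descriptions, and asked how its performance compares with the binning schemes of Pradhan, Puri and Ramchandran [4], [5].

The exact results for $K>2$ have a special form. Wang and Viswanath [6] solved the case of two receiver levels when the second level has all $K$ descriptions. Mashiach, Østergaard and Zamir [7] studied Delta-Sigma quantization, with and without binning, in that setting. Song, Shao and Chen [8] found the intermediate distortions of such two-level optimal codes. Xu, Chen and Wang [9] found the sum rate for tree-structured receivers.

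For general levels, Tian, Mohajer and Diggavi [10] showed that the layered scheme of [5] is within $0.92$ bit per description of the optimum. Tian and Chen [11] showed that it is not always optimal. To our knowledge, the best performance of dithered quantization has been unknown even for three descriptions at high resolution.

This leaves a basic question: how well can oversampling and noise shaping do when all receiver levels matter? We answer it for a large class of systems. A decoder in this class works from outputs $U_i=A+N_i$, where $A$ is an arbitrary function of the source, of any dimension, and the noises are Gaussian and exchangeable. We show the following.

- With independent noises, the optimal rate is exactly that of the layered scheme of [5].
- With noise shaping and well-separated distortions, each distortion $d_k$ except the last can be multiplied by $1-k/K$ at no cost in rate. No further gain is possible.

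The code stores a pseudo-random noise pattern for every codeword of a fine quantizer. A decoder with few descriptions averages this noise. A decoder with more descriptions recognizes the pattern and so learns the codeword. This is a random form of index assignment [12], combined with binning as in [4], [13], but the assignment is inverted from fewer than $K$ descriptions. Its rate is below the Gaussian evaluations of [5] described in Section III. We do not claim that it lies outside general single-letter regions such as those of [14], [15].

The converse starts from the entropy decomposition of [10]. Ozarow's argument, used there, compares two receivers after giving both the same noisy copy of the source. We give a cleaner copy to the receiver with fewer descriptions. Trading channel quality against side information in this way is borrowed from interpolation methods in Bayesian inference [16].

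Section II defines the codes, and Section III states the main theorem. Section IV contains the supporting lemmas, and Section V proves the theorem. Section VI treats non-Gaussian sources and noise. Section VII concludes.

## II. Dithered Multiple-Description Codes

Logarithms are natural. The source block is $X\sim N(0,I_n)$, and distortion is mean squared error (MSE) per sample. For a set $S$ of descriptions, $U_S=(U_i)_{i\in S}$ and $\bar U_S=|S|^{-1}\sum_{i\in S}U_i$. The letter $G$, with or without indices, denotes a standard Gaussian vector independent of everything else.

### A. Preliminaries: Dithered Quantization with Gaussian Error

A scalar quantizer with step $\Delta$ and subtractive uniform dither has an error $E$ that is uniform on $[-\Delta/2,\Delta/2]$ and independent of its input [17]. Let the step be random, $\Delta=2\eta\chi$, where $\chi$ is the length of a standard Gaussian vector in $\mathbb R^3$. A coordinate of a uniform point on the unit sphere in $\mathbb R^3$ is uniform on $[-1,1]$. Hence $E\sim N(0,\eta^2)$ exactly; see also [18].

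We regard the step as part of the dither $Z$. Put $w=e^{2\mathbb E\log\Delta}/(2\pi e)$, which is a fixed multiple of $\eta^2$.

Suppose inputs $V_i$ are quantized with independent dithers, giving integer indices $J_i$. If $(V_S,C)$ is independent of the dithers, the rate formula of [17] reads
$$H(J_S\mid Z_S,C)=h(V_S+E_S\mid \Delta_S,C)-\frac{|S|}2\log(2\pi e w). \tag{1}$$

### B. The Code Model

Fix levels $1\le k_1<\dots<k_L\le K$ and distortions $d_1,\dots,d_L\in(0,1)$. A *code* has discrete descriptions $M_1,\dots,M_K$, computed in any way from $X$ and from randomness independent of $X$. For each level $l$ there are a common random variable $\Theta_l$ and dithers $Z_{l,1},\dots,Z_{l,K}$ with two properties.

1. The variables $X,\Theta_l,Z_{l,1},\dots,Z_{l,K}$ are independent. For $l<L$, the pair $(\Theta_l,Z_{l,i})$ is a function of $(\Theta_{l+1},Z_{l+1,i})$.
2. For every $S$ with $|S|=k_l$, some function of $(M_S,\Theta_l,Z_{l,S})$ reproduces $X$ with distortion at most $d_l$.

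The rate is $R=\max_i H(M_i\mid\Theta_1,Z_{1,i})/n$. With trivial randomness this is an ordinary entropy-coded MD code.

We call the code *dithered* if the following also holds for each $l<L$.

3. There is a random vector $A$, of any finite dimension and with finite second moment, and there are outputs
$$U_i=A+N_i,\qquad i=1,\dots,K. \tag{2}$$
The noise $(N_1,\dots,N_K)$ is zero-mean, jointly Gaussian, nonsingular, exchangeable, and independent of $(X,A,\Theta_l)$. Each decoder $S$ of level $l$ recovers $U_S$ exactly, and its reconstruction is a function of $(U_S,\Theta_l)$.

The code is *unshaped* if the $N_i$ are independent at every such level.

The vectors $A$ and $N_i$ may differ from level to level, and the decoders of the last level are unrestricted. The Gaussian noise model of [1], after phase correction, is the case $K=2$, $A=X$. Erasure-coded digital layers arise as a limit: put a large multiple of the codeword into $A$, and take the noise on those coordinates to be part of the dither.

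We write $R_{\rm sh}$ for the infimum of the rates of dithered codes over all block lengths. We write $R_{\rm un}$ for the same infimum over unshaped codes.

## III. K-Description Coding

### A. The Layered Rate

For $k<j$ and $s\ge0$ define
$$B_{k,j}(s)=\frac1{2k}\log(1+ks)-\frac1{2j}\log(1+js).$$
For nonnegative $s_1,\dots,s_L$, with $s_0=0$, define
$$\mathcal R(s)=\sum_{l=1}^L\frac1{2k_l}\log\frac{1+k_ls_l}{1+k_ls_{l-1}}
=\sum_{l=1}^{L-1}B_{k_l,k_{l+1}}(s_l)+\frac1{2k_L}\log(1+k_Ls_L). \tag{3}$$
For nondecreasing $s$, this is the rate of the layered scheme of [5] with independent Gaussian test channels of signal-to-noise ratios $s_l$. Its distortions are $1/(1+k_ls_l)$.

### B. Main Theorem

**Theorem 1.** Fix $K$ and the levels $k_1<\dots<k_L$.

**(a)** For all distortions,
$$R_{\rm un}=\mathcal R(s^\circ),\qquad s^\circ_l=\max_{r\le l}\frac1{k_r}\Big(\frac1{d_r}-1\Big).$$

**(b)** Suppose $d_l\le1-k_l/K$ for all $l<L$. Put
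$$s_l^*=\frac1{k_l}\Big(\frac{1-k_l/K}{d_l}-1\Big)\quad(l<L),\qquad s_L^*=\frac1{k_L}\Big(\frac1{d_L}-1\Big).$$
Then $R_{\rm sh}\ge\mathcal R(s^*)$. Moreover, uniformly in $d_1$,
$$R_{\rm sh}-\mathcal R(s^*)\to0\qquad\text{as }\max_{l<L}\,d_{l+1}/d_l\to0 .$$

Taking $k_l=l$ and letting $d_1\to0$ in (3) gives a product law. As in [1], $\cong$ means that the ratio of the two sides tends to one.

**Corollary 1.** If all $K$ levels are constrained and $1\gg d_1\gg\dots\gg d_K$, then
$$d_K^{1/K}\prod_{k=1}^{K-1}\Big(\frac{d_k}{c_k}\Big)^{\frac1{k(k+1)}}\cong e^{-2R_{\rm sh}},\qquad c_k=\Big(1-\frac kK\Big)\Big(\frac k{k+1}\Big)^k. \tag{4}$$

For $K=2$ this is the classical law $d_1d_2\cong\frac14e^{-4R}$. For $K=3$ it reads
$$d_1^3\,d_2\,d_3^2\cong\frac4{729}\,e^{-12R}.$$

**Remark 1.** In the regime of Corollary 1 the earlier bounds also have the form (4). The factor $1-k/K$ is replaced by $1$ in the layered scheme with independent noises, and by $1/(k+1)$ in the lower bound of [10].

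Noise shaping therefore saves $\frac12\log K+O(1)$ in sum rate. As $K\to\infty$, the optimal dithered rate exceeds the bound of [10] by
$$\sum_{k\ge1}\frac{\log(k+1)}{2k(k+1)},$$
about $0.91$ bit per description. For dithered codes with many descriptions, almost all of the gap in [10] is thus due to the lower bound.

**Remark 2.** The scheme of [5] also allows negatively correlated Gaussian noises, but it pays for them in rate. Take $K=3$ and a first-layer noise covariance proportional to $I-\tau\mathbf 1\mathbf 1^{\mathsf T}$. Its rate formula then gives
$$c_1=\frac{(1-\tau)(1-2\tau)}{2(1-3\tau)^{2/3}}.$$
The minimum over $\tau$ is about $0.44$, whereas (4) has $c_1=1/3$.

The proof of Theorem 1 is in Section V. We first establish the lemmas it needs.

## IV. The Redundancy of Dithered Descriptions

### A. A Concavity Property

Let $A\in\mathbb R^m$ be jointly distributed with $X$ and have finite second moment. Assume $m\ge n$. Define
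$$\Psi(a,\gamma)=\exp\Big\{\frac2m\,I\big(A,X;\ \sqrt a\,A+G,\ \sqrt\gamma\,X+G'\big)\Big\}.$$

**Lemma 1.** For $a,\gamma>0$, the function $t\mapsto\Psi(ta,(1-t)\gamma)$ is concave on $[0,1]$.

*Proof.* Let $V=(A,X)$, and for diagonal $\Lambda$ let $I(\Lambda)=I(V;\Lambda^{1/2}V+G)$. Let $\Gamma$ be the conditional covariance matrix of $V$ given this observation. By [19], [20], when the diagonal entries $\lambda_p$ are positive,
$$\frac{\partial I}{\partial\lambda_p}=\frac12\mathbb E\,\Gamma_{pp},\qquad
\frac{\partial^2I}{\partial\lambda_p\partial\lambda_q}=-\frac12\mathbb E\,\Gamma_{pq}^2 .$$
Put $F=\Gamma^{1/2}\operatorname{diag}(aI_m,-\gamma I_n)\,\Gamma^{1/2}$. Along our segment, for $0<t<1$,
$$I'=\tfrac12\mathbb E\operatorname{tr}F,\qquad I''=-\tfrac12\mathbb E\operatorname{tr}F^2 .$$

The matrix $F$ is a difference of positive semidefinite matrices of ranks at most $m$ and $n$. It therefore has at most $m$ positive and at most $n\le m$ negative eigenvalues. Applying the Cauchy–Schwarz inequality to the eigenvalues that have the sign of the trace gives $(\operatorname{tr}F)^2\le m\operatorname{tr}F^2$.

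Jensen's inequality now yields $I''+\frac2m(I')^2\le0$, which is the concavity of $e^{2I/m}$ on $(0,1)$. Finally, adding $\Lambda'\succeq0$ to $\Lambda$ raises $I$ by an amount between $0$ and $\frac12\operatorname{tr}(\Lambda'\operatorname{Cov}V)$. This gives continuity at the endpoints. ∎

With $m+n$ in place of $m$, the lemma follows from the multivariate form [20] of Costa's inequality [21]. The smaller dimension is what makes the bound tight under noise shaping.

Let $\mathcal N(\nu)=(2\pi e)^{-1}\exp\{\frac2m h(A+\sqrt\nu G)\}$ be the entropy power of $A+\sqrt\nu G$.

**Lemma 2.** Let $0\le\nu'<\nu$. Suppose $X$ can be estimated from $A+\sqrt\nu G$ with distortion $d$. Then for all $\gamma\ge0$,
$$\mathcal N(\nu)\Big(1+\frac{\nu-\nu'}{\nu}\,\gamma d\Big)^{n/m}\ \ge\ (\nu-\nu')(1+\gamma)^{n/m}+\mathcal N(\nu'). \tag{5}$$

*Proof.* Assume first that $\nu',\gamma>0$, and put $t=\nu'/\nu$. Lemma 1 with $a=1/\nu'$ gives
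$$\Psi\big(1/\nu,(1-t)\gamma\big)\ge(1-t)\Psi(0,\gamma)+t\,\Psi(1/\nu',0)
=(1-t)(1+\gamma)^{n/m}+\frac{\mathcal N(\nu')}{\nu}.$$
Given $A+\sqrt\nu G$, the observation of $X$ adds at most $\frac n2\log(1+(1-t)\gamma d)$ to the mutual information, by the Gaussian maximum-entropy bound. The left side is therefore at most $\nu^{-1}\mathcal N(\nu)(1+(1-t)\gamma d)^{n/m}$. Multiplying by $\nu$ gives (5).

The boundary cases follow by taking limits, since $\mathcal N$ is nondecreasing. ∎

### B. Redundancy of the Quantizer Outputs

**Lemma 3.** Let $U_1,\dots,U_K$ be as in (2), and let $|S|=k<j=|T|$. Put $\tau=1/K$, or put $\tau=0$ if the noises are independent. Suppose $X$ can be estimated from $U_S$ with distortion $d$. Then, with $\alpha=k/j$, for all $\gamma\ge0$,
$$\frac{h(U_S)}k-\frac{h(U_T)}j\ \ge\ \frac n{2k}\Big[(1-\alpha)\log(1+\gamma)-\log\Big(1+\frac{(1-\alpha)\gamma d}{1-k\tau}\Big)\Big]. \tag{6}$$
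If $s\ge0$, $d\le(1-k\tau)/(1+ks)$ and $\gamma=js$, the right side is at least $nB_{k,j}(s)$.

*Proof.* Two operations change neither $d$ nor the left side of (6). One is to append independent standard Gaussian coordinates to every $U_i$. The other is to apply the same invertible matrix to every $U_i$. By the first, we may assume $m\ge n$.

If the noises are independent, the second operation reduces (2) to $U_i=A+G_i$.

In general, write $\Sigma_0=\operatorname{Cov}(N_1)$ and $\Sigma_1=\operatorname{Cov}(N_1,N_2)$, and let $\bar N$ be the mean of all $K$ noises. By exchangeability, $\bar N$ is independent of the differences $N_i-\bar N$, and
$$\operatorname{Cov}(N_i-\bar N,\ N_{i'}-\bar N)=(\delta_{ii'}-1/K)(\Sigma_0-\Sigma_1).$$
The matrix $\Sigma_0-\Sigma_1$ is positive definite. Absorb $\bar N$ into $A$ and multiply by $(\Sigma_0-\Sigma_1)^{-1/2}$. This reduces (2), in distribution, to $U_i=A+G_i-\bar G$.

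In both cases $\bar U_S$ equals $A$ plus independent white noise of variance $\nu_k=1/k-\tau$. The differences $U_i-\bar U_S$, $i\in S$, are independent of $(X,\bar U_S)$. Hence $\bar U_S$ is sufficient for estimating $X$, and an orthogonal change of coordinates gives
$$h(U_S)=\frac m2\log\big((2\pi e)^k\,k\,\mathcal N(\nu_k)\big). \tag{7}$$
The same formula holds for $T$, with $j$ in place of $k$.

Apply (5) with $\nu=\nu_k$ and $\nu'=\nu_j$, and multiply by $k$. Since $k(\nu_k-\nu_j)=1-\alpha$ and $k\nu_k=1-k\tau$,
$$\begin{aligned}
k\,\mathcal N(\nu_k)\Big(1+\frac{(1-\alpha)\gamma d}{1-k\tau}\Big)^{n/m}
&\ge(1-\alpha)(1+\gamma)^{n/m}+\alpha\,j\,\mathcal N(\nu_j)\\
&\ge(1+\gamma)^{(1-\alpha)n/m}\big(j\,\mathcal N(\nu_j)\big)^\alpha .
\end{aligned}$$
The last step is the arithmetic-geometric mean inequality. Taking logarithms and using (7) proves (6).

Under the final hypotheses, the argument of the second logarithm in (6) is at most $(1+js)/(1+ks)$. Substitution gives $nB_{k,j}(s)$. ∎

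**Remark 3.** Ozarow's choice of a single noisy copy of $X$ gives (6) with $1-k\tau$ replaced by $1-k/j$. The two bounds agree for shaped noise when $j=K$. For $j<K$, Lemma 3 is stronger.

### C. From Quantizer Outputs to Descriptions

We use Han's inequality [22] in the following form. If $g$ is submodular on the subsets of $T$ and $g(\emptyset)=0$, then the average of $g(S)/k$ over the $k$-subsets of $T$ is at least $g(T)/|T|$.

**Lemma 4.** Let the $Z_i$ be independent, and suppose $f(S)=H(M_S\mid Z_S)$ is finite. Let $|T|=j>k$, and let $Y$ be any random variable with $I(Y;M_T,Z_T)<\infty$. Then, averaging over the $k$-subsets $S$ of $T$,
$$\operatorname*{avg}_S\frac{f(S)}k-\frac{f(T)}j\ \ge\ \operatorname*{avg}_S\frac{I(Y;M_S,Z_S)}k-\frac{I(Y;M_T,Z_T)}j. \tag{8}$$
If the $U_i$ are as in (2) and each such $U_S$ is a function of $(M_S,Z_S)$, then the left side is at least $h(U_S)/k-h(U_T)/j$.

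*Proof.* Let
$$g(S)=f(S)-I(Y;M_S,Z_S)=H(M_S\mid Z_S,Y)-I(Y;Z_S).$$
For $i\notin S$, the chain rule and the independence of the dithers give
$$g(S\cup\{i\})-g(S)=H(M_i\mid M_S,Z_S,Z_i,Y)-I(Z_i;M_S,Z_S,Y).$$
This is nonincreasing in $S$. Thus $g$ is submodular, and (8) is Han's inequality.

For the second claim take $Y=[U_T]_\delta$, the coordinatewise quantization of $U_T$ with step $\delta$. Then
$$I(Y;M_S,Z_S)\ge H([U_S]_\delta),\qquad I(Y;M_T,Z_T)\le H([U_T]_\delta).$$
Since $U_S$ has a density and finite second moment, $H([U_S]_\delta)+km\log\delta\to h(U_S)$ as $\delta\to0$ [23]. The same holds for $T$. The terms in $\log\delta$ cancel in (8). ∎

## V. Proof of Theorem 1

### A. Lower Bounds

Consider a dithered code, and define
$$F_l(k)=\frac1{nk}\operatorname*{avg}_{|S|=k}H(M_S\mid\Theta_l,Z_{l,S}).$$
Subadditivity of entropy, property 1, and the Gaussian rate-distortion bound give, respectively,
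$$R\ge F_1(k_1),\qquad F_l(k_{l+1})\ge F_{l+1}(k_{l+1}),\qquad F_L(k_L)\ge\frac1{2k_L}\log\frac1{d_L}.$$
Therefore
$$R\ \ge\ \sum_{l=1}^{L-1}\big[F_l(k_l)-F_l(k_{l+1})\big]+\frac1{2k_L}\log\frac1{d_L}. \tag{9}$$

Fix $l<L$ and condition on $\Theta_l=\theta$. This preserves the law of the source, the independence of the dithers, and the noise model (2). Lemmas 4 and 3 therefore apply with the conditional distortion $d(\theta)$. The right side of (6) is convex and nonincreasing in $d$, so after averaging over $\theta$ we may replace $d(\theta)$ by $d_l$. It follows that
$$F_l(k_l)-F_l(k_{l+1})\ge B_{k_l,k_{l+1}}(s)\qquad\text{whenever } s\ge0\text{ and } d_l\le\frac{1-k_l\tau}{1+k_ls}. \tag{10}$$

With $\tau=1/K$, equations (3), (9) and (10) give $R_{\rm sh}\ge\mathcal R(s^*)$.

For an unshaped code, discard every level with $s^\circ_l=s^\circ_{l-1}$. This does not change $\mathcal R(s^\circ)$, and the code is still an unshaped code for the remaining levels. Each remaining level has $d_l=1/(1+k_ls_l^\circ)$. Taking $\tau=0$ gives $R_{\rm un}\ge\mathcal R(s^\circ)$.

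### B. Binning

Both constructions use two standard steps.

First, suppose $(J_S,C)$ is i.i.d. across blocks and the $J_i$ have finite entropy. Suppose also that $H(J_{S'}\mid C)$ depends only on $|S'|$ for $S'\subset S$. Han's inequality gives
$$H(J_{S'}\mid J_{S\setminus S'},C)\le\frac{|S'|}{|S|}H(J_S\mid C).$$
By the Slepian–Wolf theorem [24], independent random binning of each $J_i$ at any rate above $H(J_S\mid C)/|S|$ then lets a decoder that knows $C$ recover $J_S$. The error probability vanishes with the number of blocks.

Second, vanishing errors can be removed altogether. The encoder knows all the randomness and can run every decoder. If any decoder would fail, the encoder sets a flag in each description and appends all quantizer indices, using a blockwise prefix code of finite mean length. By the law of large numbers in $L^1$, this adds $o(n)$ to the expected length.

With these steps, the scheme of [5] can be realized as an unshaped code of rate arbitrarily close to $\mathcal R(s^\circ)$. The details are in the appendix, and they complete part (a).

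### C. Achieving the Bound with Noise Shaping

Fix $\epsilon\in(0,1/2)$ and put $\tau=(1-\epsilon)/K$. Below, $o(1)$ refers to the limit in Theorem 1(b) with $\epsilon$ fixed, and is uniform in $d_1$. Constants in $O(\cdot)$ depend only on $K$. Entropies are normalized per source sample.

*Fine quantizers.* Put
$$v_1=1,\qquad v_l=\sqrt{d_{l-1}d_l}\quad(1<l<L),\qquad v_L=d_L .$$
Then $v_{l+1}/d_l\to0$ for $l<L$, and $d_l/v_l\to0$ for $1<l<L$.

Let $Q_1=0$. By the rate-distortion theorem there are finite vector quantizers, of a common block length $b$, whose outputs $Q_2,\dots,Q_L$ satisfy
$$\text{distortion of }Q_l\le v_l,\qquad H(Q_l)\le\tfrac12\log(1/v_l)+\epsilon .$$
We apply them block by block and let the number of blocks grow.

The code has $L-1$ layers. We show by induction that every decoder of level $l$ recovers $Q_l$ with high probability. Fix $l<L$ and write $k=k_l$, $j=k_{l+1}$, $Q=Q_{l+1}$ and $v=v_{l+1}$.

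*Parameters of layer $l$.* The noise will be i.i.d. over time, with covariance
$$\Sigma=\sigma^2(I-\tau\mathbf 1\mathbf 1^{\mathsf T})$$
across descriptions. The eigenvalues of $\Sigma$ are $\sigma^2$ and $\epsilon\sigma^2$. The mean of $r$ of the noises has variance $\nu_r=\sigma^2(1/r-\tau)$. With $s=\sigma^{-2}-\tau$,
$$\frac{\nu_r}{1+\nu_r}=\frac{1-r\tau}{1+rs}. \tag{11}$$

Choose $\sigma^2$ so that (11) equals $(\sqrt{d_l}-\sqrt v)^2$ at $r=k$. Then $s\ge s_l^*\ge0$, the variance $\sigma^2$ is of the same order as $d_l$, and
$$B_{k,j}(s)=B_{k,j}(s_l^*)+O(\epsilon)+o(1). \tag{12}$$

Choose the scale $\eta$ of the scalar quantizer of Section II-A so that
$$\Big(\frac{\sigma^2}w\Big)^j=\frac{e^{4\epsilon}}{v(1+js)}. \tag{13}$$
Since $v(1+js)=O(v/d_l)\to0$, we have $\eta^2/\sigma^2\to0$. In particular, $\Sigma-\eta^2I$ is eventually positive definite.

*Encoder.* Draw a table with an independent entry $(N'_1(q),\dots,N'_K(q))$ for every possible value $q$ of the whole length-$n$ sequence $Q$. Each entry is Gaussian and i.i.d. over time, with covariance $\Sigma-\eta^2I$ across descriptions.

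For description $i$, quantize $Q+N'_i(Q)$ sample by sample with fresh dithers $Z_i$. Call the index sequence $J_i$, and transmit a random bin index of it. The quantizer outputs are
$$U_i=Q+N_i,\qquad N_i=N_i'(Q)+E_i .$$

The variable $\Theta_l$ consists of all binning maps and of the tables and dithers of the earlier layers. We take $Z_{l,i}=Z_i$, and take $Z_{L,i}$ to be trivial. The noise has covariance $\Sigma$ and is independent of $(X,Q,\Theta_l)$, so (2) holds with $A=Q$. All entropies below are averaged over the table. Under that average, the variables are i.i.d. across blocks.

*Decoding from $k$ descriptions.* Let $|S|=k$. The decoder knows $Q_l$ by induction and does not use the table of this layer. The mean square $v'$ of $Q-Q_l$ is at most $(\sqrt{v_l}+\sqrt v)^2=v_l(1+o(1))$. By (1) and the maximum-entropy bound applied to $(U_i-Q_l)_{i\in S}$,
$$H(J_S\mid Z_S,Q_l)\le\frac12\log\Big[\Big(\frac{\sigma^2}w\Big)^k\Big(1-k\tau+\frac{kv'}{\sigma^2}\Big)\Big].$$
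The last factor is at most $v_l(1+ks)(1+o(1))$. For $l=1$ this holds because $v_1=1$. For $l>1$ it holds because $v_l/\sigma^2\to\infty$.

By Section V-B and (13), the decoder recovers $J_S$, and hence $U_S$, at a bin rate
$$R_l=B_{k,j}(s)+\frac1{2k}\log v_l-\frac1{2j}\log v_{l+1}+O(\epsilon)+o(1). \tag{14}$$
It outputs $\bar U_S/(1+\nu_k)$. By the triangle inequality, its root mean squared error is at most
$$\sqrt{\nu_k/(1+\nu_k)}+\sqrt v=\sqrt{d_l}.$$

*Decoding from $j$ descriptions.* Let $|T|=j$. This decoder obtains $J_T$ by running the preceding decoder on subsets of $T$. It also knows the table. Put
$$H_1=H(Q\mid J_T,Z_T),\qquad H_2=H(J_T\mid Q,Z_T).$$

The estimate $\bar U_T/(1+\nu_j)$ has distortion at most $(1+o(1))\,\nu_j/(1+\nu_j)$, because $\nu_j\ge\epsilon\sigma^2/K\gg v$. Moreover, $X\to Q\to(J_T,Z_T)$ is a Markov chain. The rate-distortion bound and (11) therefore give
$$H_1\le H(Q)-I(X;\bar U_T)\le\frac12\log\frac{1-j\tau}{v(1+js)}+\epsilon+o(1).$$
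On the other hand, (1) and $h(N'_T+E_T\mid\Delta_T)\ge h(N'_T)$ give
$$H_2\ge\frac12\log\Big[\Big(\frac{\sigma^2}w\Big)^j(1-j\tau)\Big]-o(1)
=\frac12\log\frac{1-j\tau}{v(1+js)}+2\epsilon-o(1).$$
Thus eventually $H_2-H_1>\epsilon/2$.

Let $\delta=\epsilon/8$. The decoder lists the sequences $q$ with
$$p(q\mid J_T,Z_T)\ge e^{-n(H_1+\delta)},\qquad p(J_T\mid q,Z_T)\le e^{-n(H_2-\delta)}.$$
It runs the quantizers on each listed $q$, using the table entry of $q$, and keeps the sequences that reproduce $J_T$.

By the law of large numbers, the true sequence is listed with probability tending to one. The list has at most $e^{n(H_1+\delta)}$ members. Given $(Q,J_T,Z_T)$, the table entry of any $q\ne Q$ still has its original law. It therefore reproduces $J_T$ with probability $p(J_T\mid q,Z_T)$. A wrong sequence survives with probability at most
$$e^{-n(H_2-H_1-2\delta)}\to0 .$$
So the decoder recovers $Q=Q_{l+1}$, which completes the induction. The decoders of level $L$ output $Q_L$.

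*Total rate.* After the errors are removed as in Section V-B, this is a dithered code that meets all the constraints. In the sum of (14) over $l$, the terms in $\log v_l$ telescope to $\frac1{2k_L}\log(1/d_L)$. By (3) and (12), the rate is
$$\mathcal R(s^*)+O(\epsilon)+o(1).$$
Since $\epsilon$ is arbitrary, the theorem follows. ∎

The shared randomness can be removed by time sharing among finitely many of its realizations. The same rate is therefore achievable in the ordinary MD problem.

## VI. Universality of the Product Law

Lemma 1 needs Gaussian noise; concavity in the channel qualities can fail for other channels [25]. For decoders that average their descriptions, however, the constants in (4) do not depend on Gaussianity or on exchangeability.

Call a code *averaging* if property 3 is replaced by the following conditions for each $l<L$.

- The outputs are $U_i=X+N_i$.
- The noise $(N_1,\dots,N_K)$ has any law with finite second moment, and is independent of $(X,\Theta_l)$.
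- Decoder $S$ recovers $U_S$ and outputs $\bar U_S$.

This allows dithered lattices of finite dimension and arbitrary noise-shaping filters.

**Theorem 2.** Let the source be i.i.d., with finite variance and entropy power $P>0$. Put $s_l=P(1-k_l/K)/(k_ld_l)$. Every averaging code satisfies
$$R\ge\sum_{l=1}^{L-1}\Big[\frac{\log(k_ls_l)}{2k_l}-\frac{\log(k_{l+1}s_l)}{2k_{l+1}}\Big]+\frac1{2k_L}\log\frac P{d_L}.$$

For $P=1$ and $k_l=l$, the right side is the rate in (4).

*Proof.* By the Shannon lower bound, (9) holds with $P/d_L$ in place of $1/d_L$. Fix $l<L$ and condition on $\Theta_l$. Put $k=k_l$, $j=k_{l+1}$ and
$$\sigma^2=\frac{d_l}{1/k-1/K}=\frac P{s_l}.$$

Let $S\subset T$ be uniformly random nested sets of sizes $k$ and $j$. Let $\bar N$ be the mean of all $K$ noises, and put $\beta=\frac1{K-1}\sum_i\mathbb E\|N_i-\bar N\|^2$. The formulas for sampling without replacement give
$$nd_l\ge\mathbb E\|\bar N_S\|^2\ge\Big(\frac1k-\frac1K\Big)\beta,\qquad
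\mathbb E\|\bar N_S-\bar N_T\|^2=\Big(\frac1k-\frac1j\Big)\beta .$$
In particular, $\beta\le n\sigma^2$.

Apply (8) with $Y=\bar U_T+\sqrt{\sigma^2/j}\,G$. Since the noise is independent of the source,
$$h(Y)\ge\frac n2\log(2\pi eP),\qquad h(Y\mid M_T,Z_T)\ge\frac n2\log\frac{2\pi e\sigma^2}j .$$
The maximum-entropy bound and Jensen's inequality give
$$\operatorname*{avg}_{S,T}h(Y\mid M_S,Z_S)\le\operatorname*{avg}_{S,T}h(Y-\bar U_S)\le\frac n2\log\frac{2\pi e\sigma^2}k .$$
The coefficient of $h(Y)$ in (8) is $1/k-1/j>0$. Hence
$$F_l(k)-F_l(j)\ge\frac{\log(ks_l)}{2k}-\frac{\log(js_l)}{2j}.$$
Substituting in (9) proves the theorem. ∎

## VII. Conclusions and Discussion

We compared dithered quantization, with binning allowed, against the layered scheme of Puri, Pradhan and Ramchandran for any number of descriptions. With independent noises the two have exactly the same rate-distortion function, and nonlinear oversampling gains nothing. With noise shaping and well-separated distortions, the optimal gain at level $k$ is the factor $1-k/K$. It is attained by noise that nearly sums to zero over the $K$ descriptions and also identifies the next refinement.

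Three questions are left open. The first is the unrestricted Gaussian MD problem. There our code gives an upper bound on the rate, but our converse does not apply; for example, it does not cover the asymmetric constructions of [11]. The second is the exact value of $R_{\rm sh}$ when successive distortions are comparable. The third is whether the random table can be replaced by a structure with an efficient decoder.

## Appendix: Achievability in Theorem 1(a)

Write $s=s^\circ$. On a block of length $b$, let $U_i^l=X+N_i^l$, where $N_i^l$ is white Gaussian noise of variance $1/s_l$. The noises are independent across $i$, and $X\to U_i^L\to\dots\to U_i^1$ is a Markov chain.

We use the conditional strong functional representation lemma [26]. For any $(X,Y,C)$ with $I=I(X;Y\mid C)<\infty$, it provides a variable $Z$ independent of $(X,C)$ such that $Y$ is a function of $(X,C,Z)$ and
$$H(Y\mid C,Z)\le I+\log(I+1)+O(1).$$

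Apply it successively to $Y=U_i^l$ and $C=U_i^{<l}$, with independent randomness for each pair $(i,l)$. Let $Z_i$ collect the randomness of description $i$. Let $J_i^l$ be the rank of $U_i^l$ among its possible values given $(U_i^{<l},Z_i)$, in order of decreasing probability. Then $\mathbb E\log J_i^l<\infty$, so $J_i^l$ has finite entropy, and
$$H(J_i^{\le l}\mid Z_i)\le I(X;U_i^l)+O(\log b).$$

Since the $Z_i$ are independent, the quantity $\sum_{i\in S}H(J_i^{\le l}\mid Z_i)-H(J_S^{\le l}\mid Z_S)$ is the total correlation of the pairs $(J_i^{\le l},Z_i)$. By data processing it is at least the total correlation of the $U_i^l$, which equals $\sum_{i\in S}I(X;U_i^l)-I(X;U_S^l)$. We also have $H(J_S^{\le l}\mid Z_S)\ge I(X;U_S^l)$. Together these give
$$H(J_S^{\le l}\mid Z_S)=\frac b2\log(1+|S|s_l)+O(\log b).$$
For $|S|=k_l$ it follows that
$$H(J_S^l\mid J_S^{<l},Z_S)=\frac b2\log\frac{1+k_ls_l}{1+k_ls_{l-1}}+O(\log b).$$

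Bin each layer over many blocks as in Section V-B, with the earlier layers as side information. Let every $\Theta_l$ consist of the binning maps, and take $Z_{l,i}=Z_i$. Each decoder of level $l$ recovers $U_S^l$ and attains distortion $1/(1+k_ls_l)\le d_l$. The rate tends to $\mathcal R(s^\circ)$ as $b\to\infty$. ∎
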